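\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\prog}{\mathrm{Prog}}
\newcommand{\plain}[1]{\langle #1\rangle}

\begin{document}

\title{On characteristic measures of minimal planar subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A characteristic measure of a dynamical system is a Borel probability measure preserved by all of its automorphisms. Frisch and Tamuz raised the problems of finding a symbolic system, over any countable group, and a minimal system which have no such measure. We construct a $\Z^2$-subshift which solves both at once. It is minimal and free, and three of its automorphisms preserve no common probability measure.

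The example has zero entropy. Along a subsequence, the logarithm of its number of $n\times n$ patterns can be kept below any prescribed superlinear function, whereas sublinear growth is known to force a characteristic measure.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \textit{subshift} over a countable group $\Lambda$ is a closed shift-invariant subset $X$ of $\A^\Lambda$, where $\A$ is finite. Its automorphism group $\aut(X)$ is countable, but is often nonamenable, so there is no general reason for it to preserve a measure. Following Frisch and Tamuz~\cite{FT}, a Borel probability measure on $X$ is called \textit{characteristic} if every automorphism preserves it. This paper concerns the following question: can a subshift, and in particular a minimal one, fail to have a characteristic measure?

Many subshifts do have one. This is clear when there is a periodic point or a unique invariant measure, and also when the measure of maximal entropy is unique, as it is for mixing shifts of finite type over $\Z$~\cite{Parry}. Frisch and Tamuz proved that a subshift over a finitely generated group has a characteristic measure whenever the number of its patterns on the ball of radius $r$ is $e^{o(r)}$ along a subsequence \cite[Thm.~1.4]{FT}. Further classes of $\Z$-subshifts were treated by Cyr and Kra~\cite{CK} and by Coles, Cyr, Kra and Pavlov~\cite{CCKP}.

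Frisch and Tamuz asked whether every $\Z$-subshift has a characteristic measure, and noted that they knew no counterexample over any countable group. They also asked for a minimal system, symbolic or not, without one \cite[Question~1.5]{FT}. Frisch, Seward and Zucker~\cite{FSZ} answered the last question by constructing such a minimal flow for every countably infinite group. Their theorem is the closest to ours, but it does not provide subshifts. On a subshift, every automorphism must be computed by one local rule with a finite alphabet.

Our main result gives a minimal symbolic example in the plane. We write $c_X(n)$ for the number of $n\times n$ patterns of $X$.

\begin{theorem}\label{main}
For any $\varphi\colon\mathbb{N}\to\mathbb{R}^+$ tending to infinity, there is a $\Z^2$-subshift $X$ with the following properties:
\begin{enumerate}
\item $X$ is minimal and free (Theorem~\ref{minimal}).
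\item $\aut(X)$ contains a copy of $G=\Z/2*\Z/2*\Z/2$ which preserves no Borel probability measure on $X$. In particular, $X$ has no characteristic measure (Theorem~\ref{nomeasure}).
\item $X$ has zero entropy, and $\log c_X(n)\le n\varphi(n)$ for infinitely many $n$ (Theorem~\ref{cplx}).
\end{enumerate}
\end{theorem}

By (3), the growth condition of Frisch and Tamuz cannot be relaxed to any superlinear bound, even for minimal $\Z^2$-subshifts. Pulling $X$ back along a quotient map gives a minimal subshift with no characteristic measure over every group which maps onto $\Z^2$.

The obstruction to an invariant measure is the familiar one for the action of $G$ on the boundary of its Cayley tree. The difficulty is to combine it with minimality. The classical route to minimality, as in~\cite{HK}, is to place all blocks of one generation inside every block of the next. Here this property must survive the action of $G$. The obvious way to ensure that is to use blocks which $G$ permutes, but then the uniform measures on these blocks converge to an invariant measure. Our blocks are instead driven from outside, through a single site. We show that a block can be steered to any prescribed state along any long word in the generators, and that it later forgets this state. The information it forgets is kept until it can be erased reversibly, an idea from reversible computation due to Bennett~\cite{Bennett}. Hierarchies of machines were used to build automorphisms of minimal subshifts by Hochman~\cite{Hochman}.

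Our wiring uses the second dimension in an essential way, and we do not settle the question of Frisch and Tamuz for $\Z$. We also do not know whether there is an example of finite type in the plane.

Section~\ref{defs} contains definitions. In Section~\ref{tapes} we describe an action of $G$ on a space of tapes, and prove the forgetting and steering lemmas. In Section~\ref{readers} we use them to let one tape drive finite pieces of other tapes. Section~\ref{blocks} realizes this by local rules in the plane, and Section~\ref{subshift} proves Theorem~\ref{main}.

\section{Definitions and preliminaries}\label{defs}

\subsection{General symbolic dynamics definitions}
A $\Z^2$-subshift $X$ is \textit{minimal} if each of its finite patterns appears in each of its points, and \textit{free} if no point has a nonzero period. Its \textit{entropy} is $\lim_n n^{-2}\log c_X(n)$. An \textit{automorphism} of $X$ is a homeomorphism of $X$ commuting with all shifts. Distances in $\Z^2$ are taken in the maximum norm.

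Let $S=\{a,b,c\}$ be the set of the three involutions generating $G$. A \textit{repetition} in a word over $S$ is a pair of equal adjacent letters, and a word is \textit{reduced} if it has none.

\subsection{Local functions}
Let $V_0$ be a finite set with at least two elements, and let $\sigma$ be the shift on $V_0^{\Z}$. A \textit{local function} of radius $\rho$ is a map $e\colon V_0^{\Z}\to V_0$ depending only on the coordinates in $[-\rho,\rho]$. Its \textit{value at position $p$} on a sequence $y$ is $e(\sigma^py)$.

\begin{lemma}\label{circuit}
Any finite list of local functions is a sublist of a list $e_1,\dots,e_m$ in which $e_1(y)=y_0$ and each later $e_i$ is either $e_j\circ\sigma^{\pm1}$ or $\psi(e_j,e_k)$, for some $j,k<i$ and $\psi\colon V_0^2\to V_0$.
\end{lemma}

\begin{proof}
The shifts give all coordinates. Naming two elements of $V_0$ as $0$ and $1$, binary operations give the indicator function of any word on $[-\rho,\rho]$. Now start from a constant function and go through these words, using one binary operation for each to insert the desired value where its indicator equals $1$.
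\end{proof}

\section{The space of tapes}\label{tapes}

\subsection{Tapes and moves}
A \textit{cell} consists of a \textit{guide} $t\in S\cup\{*\}$, an \textit{ink} in $S\cup\{\square\}$, and a \textit{mark}, which is \textit{none}, \textit{gate} or \textit{stop}. The cell is \textit{blank} if its ink is $\square$. Its \textit{label} $\lambda$ is its guide if it is blank, and its ink otherwise.

\begin{definition}
A \textit{tape} consists of a cell at each position of $\Z$ and a \textit{head}, which lies between two consecutive positions and faces left or right. Starting from the head, we number the cells ahead of it $1,2,\dots$ and the cells behind it $0,-1,\dots$. We write $t(j),\lambda(j)$ for the guide and label of cell $j$, and $t_p,\lambda_p$ for those at position $p$. We require the following.
\begin{enumerate}
\item[(T1)] Adjacent guides which lie in $S$ are different.
\item[(T2)] At most one cell is a gate or a stop. If there is a gate, no guide is $*$.
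\item[(T3)] Every cell $j\ge1$ is blank and is not a stop.
\item[(T4)] Every cell $j\le0$ has its label in $S$ and is not a blank gate. Moreover, $\lambda(j)\ne\lambda(j-1)$ unless cell $j-1$ is a stop.
\item[(T5)] A cell $j\le 0$ is blank if and only if $\lambda(j)=t(j)$ and either cell $j-1$ is blank or $t(j-1)=*$.
\end{enumerate}
\end{definition}

For a tape $\omega$ and $s\in S$, define $s\omega$ as follows. If $\lambda(0)=s$ and cell $0$ is not a stop, we make cell $0$ blank and move the head backward across it. This is a \textit{pop}. Otherwise, the head moves forward across cell $1$. That cell stays blank if $t(1)=s$ and either cell $0$ is blank or $t(0)=*$; in all other cases it receives ink $s$. If it stays blank and is a gate, the head reverses its direction after crossing it, and the move is a \textit{turn}. Any other forward move is a \textit{push}.

Informally, the labels behind the head spell an end of the Cayley tree of $G$. A gate exchanges this end for another one, and a stop prevents it from being followed further.

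\begin{lemma}\label{action}
For every tape $\omega$ and $s\in S$, $s\omega$ is a tape and $s(s\omega)=\omega$. The reverse of a pop is a push and vice versa, and the reverse of a turn is a turn. If $s$ turns $\omega$, then all cells of $\omega$ are blank.
\end{lemma}

\begin{proof}
If $s$ pops $\omega$, then $s\omega$ is a tape, and by (T4), $s$ moves its head forward. By (T5) the crossed cell recovers its old ink, and by (T4) this move is not a turn. If $s$ pushes $\omega$, the crossed cell has label $s$, is not a stop, and satisfies (T4) and (T5) by construction. So $s\omega$ is a tape, and $s$ pops it back to $\omega$.

If $s$ turns $\omega$, then no guide is $*$, so cell $0$ is blank, and (T5) shows that all cells are blank. The guides form a reduced word and the gate is the only mark. After the move the gate is again cell $1$, so $s\omega$ is a tape which $s$ turns back to $\omega$.
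\end{proof}

\subsection{Windows}
A finite sequence of cells numbered $i,\dots,k$, with $i\le0<k$, is \textit{admissible} if it satisfies (T1)--(T5), apart from the clauses which involve cell $i-1$. For such a sequence $u$ we define two \textit{default cells}, always choosing letters first in alphabetical order.
\begin{itemize}
\item The default cell $k+1$ is blank and unmarked. Its guide is a letter different from $t(k)$ if $u$ contains a gate, and is $*$ otherwise.
\item The default cell $i-1$ has as its guide a letter different from $t(i)$. It is blank if cell $i$ is blank, and otherwise has an ink different from $\lambda(i)$. It is a stop if $u$ has no gate or stop, and is unmarked otherwise.
\end{itemize}
Adding either one preserves admissibility. Indeed, (T1)--(T4) are immediate, and the second choice makes both sides of (T5) true for cell $i$ when it is blank and both false when it is not. Repeating these extensions shows that the admissible sequences are exactly the restrictions of tapes.

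\begin{definition}
The \textit{$\ell$-window} of a tape is its sequence of cells $1-\ell,\dots,\ell$, with the position and direction of the head forgotten. Let $W_\ell$ be the set of $\ell$-windows. An \textit{edge} of $W_\ell$ is a triple $(w,s,w')$, where $w$ and $w'$ are the windows of $\omega$ and $s\omega$ for some tape $\omega$.
\end{definition}

Whether an edge is a pop, a push or a turn is determined by $s$ and the $1$-window of $w$. Along an edge, one \textit{new cell} enters the window and one \textit{old cell} leaves it. For a pop these are cells $-\ell$ and $\ell$ of $\omega$, and otherwise they are cells $\ell+1$ and $1-\ell$. The window $w'$ is determined by $w$, $s$ and the new cell. The \textit{reverse} $(w',s,w)$ is an edge whose new cell is the old cell of $(w,s,w')$.

For each $w$ and $s$, the \textit{default edge} is the one whose new cell is the default cell. This cell depends only on $s$, on the cells $1-\ell,0,1,\ell$ of $w$, and on the \textit{status} of $w$, by which we mean whether $w$ contains a gate, a stop, or neither.

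For a reduced word $u$ of length at least $\ell$, let $\plain{u}\in W_\ell$ be the unmarked window with all guides equal to $*$, in which $\lambda(1-\ell)\cdots\lambda(0)$ are the last $\ell$ letters of $u$. Put $K=13\ell$.

\begin{lemma}[Forgetting]\label{forget}
If $u$ is reduced and has length at least $K$, then the path of default edges labelled $u$ ends at $\plain{u}$, wherever it starts.
\end{lemma}

\begin{proof}
There are at most $3\ell$ consecutive pops. Indeed, within $2\ell$ pops any mark initially present has left the window. The next pop brings in a stop, which reaches cell $0$ after $\ell-1$ further pops.

Since $u$ is reduced, a push is never followed by a pop. Forward moves bring in no marks, so after $2\ell$ consecutive pushes the window is unmarked and all later moves are pushes.

Suppose that a turn occurs. Then the window is blank, and it stays blank during the pops which may follow. At each of these times, $t(1)$ is the letter just used. The next forward move uses a different letter, so it is a push which writes ink. No guide in the window is $*$ while the gate remains in it, so during that time every move writes ink. Hence there is no second turn.

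It follows that after at most $3\ell+2\ell+1+3\ell$ moves there are only pushes. After $2\ell$ of these no mark remains, and after $2\ell$ more every guide is $*$. The window is then the asserted one, and $12\ell+1\le K$.
\end{proof}

\begin{lemma}[Steering]\label{steer}
Let $z_1\cdots z_n$ be a word over $S$ whose first $3K$ letters form a reduced word. For every $w\in W_\ell$ there is a path labelled $z_{K+1}\cdots z_n$ from $\plain{z_1\cdots z_K}$ to $w$.
\end{lemma}

\begin{proof}
We first claim that if $y_1\cdots y_k$ is reduced and $k>8\ell$, there is a path labelled $y_{\ell+1}\cdots y_{k-\ell}$ from $\plain{y_1\cdots y_\ell}$ to $\plain{y_ky_{k-1}\cdots y_{k-\ell+1}}$.

Give position $p\in[1,k]$ the guide $y_p$ if $2\ell<p\le k-2\ell$, and the guide $*$ otherwise. Put a gate at $g=4\ell+1$. For $\ell\le h\le k-\ell$, place the head between $h$ and $h+1$, facing right if $h<g$ and left if $h\ge g$. Write ink $y_p$ at those positions $p$ behind the head whose guide is $*$, and leave all other cells blank. No interval of $2\ell+1$ positions contains both the gate and a guide $*$. Thus for $h<k-\ell$ the cells at positions $h-\ell+1,\dots,h+\ell+1$ are admissible. The letter $y_{h+1}$ takes the window for $h$ to the window for $h+1$, by a push if $h+1<g$, a turn if $h+1=g$, and a pop if $h+1>g$. This proves the claim.

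Now follow default edges from $w$ along $z_nz_{n-1}\cdots z_{2K+1}$. By Lemma~\ref{forget}, applied to the last $K$ steps, we arrive at $\plain{z_{3K}\cdots z_{2K+1}}$. The claim for $y=z_{K-\ell+1}\cdots z_{2K+\ell}$ leads from $\plain{z_1\cdots z_K}$ to this same window along $z_{K+1}\cdots z_{2K}$. Concatenate this path with the reverse of the default path.
\end{proof}

\section{Driving windows by a tape}\label{readers}

Fix $\ell$, and put $M=7K$ and $D=16K$. In this section we construct finitely many maps from tapes to $W_\ell$, each taking moves to edges, such that on every tape they take all possible values. We also show that the new cells along these edges can be supplied locally.

\subsection{Programs and readers}
Let $\mathcal{Z}$ be the set of words of length $3K$ or $6K$ whose first $3K$ letters form a reduced word. For each $z=z_1\cdots z_n\in\mathcal{Z}$ and $w\in W_\ell$, fix a path $w_K,\dots,w_n=w$ as in Lemma~\ref{steer}. The \textit{program} $\prog(z,w)$ is a sequence of $n$ \textit{instructions}. The $i$th consists of the letter $z_i$, a flag if $i=1$, and, if $i>K$, the new cell of $(w_{i-1},z_i,w_i)$. A \textit{schedule} is a bi-infinite sequence made of programs and empty symbols, with at least $K$ empty symbols between any two programs.

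A \textit{reader} has a state $(w,\beta)\in W_\ell\times\{0,1\}$, and always starts with $\beta=0$. At each step it receives a letter $s$ and the next symbol $I$ of a schedule. The new value of $\beta$ is $1$ exactly when $I$ is an instruction with letter $s$ and either $I$ is flagged or the old value was $1$. If the new value is $1$ and $I$ names a cell, the reader follows the $s$-edge with that new cell. Otherwise it follows the default $s$-edge.

This is well defined. If $\beta=1$ after the $i$th instruction of $\prog(z,w)$, then the last $i$ letters were $z_1\cdots z_i$. The first $K$ of these steps used default edges, so by Lemma~\ref{forget} the window is $w_i$ when $i\ge K$. In particular, a reader which receives $z$ together with $\prog(z,w)$ ends at $w$.

The \textit{record} of a step consists of its new cell, its old cell, and the resulting $\beta$ and status. It is determined by $s$, $I$, the previous record, and the cells $1-\ell,0,1,\ell$ of the window before the step. Instructions and records range over finite sets which do not depend on $\ell$.

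\begin{lemma}\label{sync}
Suppose that two readers receive the same letters and schedule symbols for $D$ consecutive steps, and that these letters contain at most one repetition. Then they end in the same state.
\end{lemma}

\begin{proof}
Any $8K$ consecutive symbols of a schedule contain $K$ consecutive empty ones. So there are two disjoint runs of $K$ empty symbols, and along one of them the letters are reduced. After that run both readers have $\beta=0$, and they have the same window by Lemma~\ref{forget}.
\end{proof}

\subsection{Plans}
Let $y\in(S\cup\{*\})^{\Z}$, where $*$ will be read as $a$. Given a schedule $I^+$ indexed by positions, start a reader in a fixed state and give it the letters and symbols at $p-D,\dots,p$. Call its final window $w^+_p(y)$ and its final record $R^+_p(y)$. For a schedule $I^-$ read from right to left, define $w^-_p(y)$ and $R^-_p(y)$ in the same way from the positions $p+D,\dots,p$.

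A \textit{plan} is a triple $(z,w,r)\in\mathcal{Z}\times W_\ell\times\Z/M$. Given a plan and a tape $\omega$, with guides $t=(t_p)$ and labels $\lambda=(\lambda_p)$, we choose the schedules as follows.
\begin{itemize}
\item $I^+$ consists of copies of $\prog(z,w)$, ending at the positions congruent to $r$ modulo $M$.
\item $I^-$ is empty if $\omega$ has no gate. If the gate is at $g$, then $I^-$ consists of the one program $\prog(t_{g+3K}\cdots t_{g+1},\,w_g^+(t))$, at positions $g+3K,\dots,g+1$.
\end{itemize}
Neither schedule changes when $G$ acts. If the head lies between $h$ and $h+1$, define
\[
\Phi(\omega)=\begin{cases} w^+_h(\lambda)&\text{if the head faces right,}\\ w^-_{h+1}(\lambda)&\text{if the head faces left.}\end{cases}
\]
We also count as plans the mirror images of those above, obtained by first reflecting the tape by $p\mapsto-p$. Everything below applies to them with left and right exchanged.

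The \textit{track} of a plan is the sequence
\[
E_p=\big(I^+_p,\ I^-_p,\ R^+_p(t),\ R^-_p(t),\ R^+_p(\lambda),\ R^-_p(\lambda)\big).
\]
It is given by a local function of the sequence
\begin{equation}\label{yseq}
\big(\text{cell at }p,\ \mathbf{1}_{M\Z}(p)\big)_{p\in\Z}.
\end{equation}
Here and below, $V_0$ is a fixed finite set, independent of $\ell$, containing all possible values of $E_p$ and all possible terms of \eqref{yseq}. For $j\ge1$, let $O_j(\omega)$ consist of the direction of the head, the value $E_{h+1-j}$ with $R^-(\lambda)$ omitted, and the value $E_{h+j}$ with $R^+(\lambda)$ omitted.

\begin{proposition}\label{drive}
The following hold for every tape $\omega$ and every $s\in S$.
\begin{enumerate}
\item For every $w\in W_\ell$, there is a plan with $\Phi(\omega)=w$.
\item For every plan, $(\Phi(\omega),s,\Phi(s\omega))$ is an edge.
\item The new cell of this edge and $O_1(s\omega)$ are determined by $s$, the $1$-window of $\omega$, the values $O_1(\omega)$ and $O_2(\omega)$, and the cells $1-\ell,0,1,\ell$ of $\Phi(\omega)$.
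\item For $j\ge2$, $O_j(s\omega)$ is determined by $s$, the $1$-window of $\omega$, and $O_{j\pm1}(\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (T2) and (T4), the labels behind the head contain at most one repetition. For (1), we may assume by symmetry that the head faces right. Either the last $3K$ or the last $6K$ labels up to position $h$ form a word $z\in\mathcal{Z}$, and the plan $(z,w,h)$ works.

We prove (2) together with the assertion about the new cell. Suppose that $s$ pushes $\omega$. By Lemma~\ref{sync}, the reader defining $\Phi(s\omega)$ is, one step before its end, in the final state of the reader defining $\Phi(\omega)$. Its last step gives the required edge. The record of that step is determined by the data in (3), since $O_1(\omega)$ contains both the previous record and the next schedule symbol. This record contains the new cell. If $s$ pops $\omega$, the edge is the reverse of such an edge. Its new cell is then the old cell in the record just behind the head, which is part of $O_1(\omega)$.

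Suppose that $s$ turns $\omega$ at a gate $g$. Then $\lambda=t$ by Lemma~\ref{action}. The two values of $\Phi$ are $w^+_{g-1}(t)$ and $w^-_{g+1}(t)$, and the latter equals $w^+_g(t)$ by the choice of $I^-$. By Lemma~\ref{sync} they are joined by an $s$-edge with record $R^+_g(t)$. This record is part of $O_1(\omega)$, and it gives the new cell for a crossing in either direction.

It remains to update the $O_j$. The new direction is determined by the old one and the type of the move. A move changes only the ink of the crossed cell, while $R^+_p(\lambda)$ involves only labels at positions at most $p$, and $R^-_p(\lambda)$ only labels at positions at least $p$. So all entries are simply shifted, which proves (4), except that one new record is needed at the crossed position $p$. Suppose that the head moves right, so that this record is $R^+_p(\lambda)$; the other case is analogous. For a push, it was found above. For a pop or a turn, all cells at positions at most $p$ are blank after the move, so it equals $R^+_p(t)$, which is part of $O_1(\omega)$.
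\end{proof}

\section{Blocks in the plane}\label{blocks}

Let $V$ be a finite set containing $W_1$, to be fixed in Proposition~\ref{step}. We consider squares $Q=[1,L]^2$ with $L=2^k-1$. The site $(2^{k-1},1)$ is the \textit{port} of $Q$, and the sites with both coordinates odd are its \textit{sources}.

\begin{definition}
A \textit{block} of radius $\ell$ consists of such a square $Q$ and the following data: a finite set $\Sigma$ of \textit{states}; a surjection $\pi\colon\Sigma\to W_\ell$ with fibers of equal size; for each edge $(w,s,w')$, a bijection $\pi^{-1}(w)\to\pi^{-1}(w')$, inverse to that of the reverse edge; and a function $f_p\colon\Sigma\to V$ for each $p\in Q$. If one of these bijections takes $q$ to $q'$, we call $(q,s,q')$ a \textit{transition}. We require the following.
\begin{enumerate}
\item[(B1)] If $p$ is a source, then $f_p$ takes values in $W_1$ and sends transitions to edges. If $p$ is also on the boundary of $Q$, then $f_p(q)$ is the $1$-window of $\pi(q)$.
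\item[(B2)] The value at the port determines the cells $1-\ell$ and $\ell$ of $\pi(q)$.
\item[(B3)] For a transition $(q,s,q')$, the value $f_p(q')$ is determined by $s$ and the values for $q$ at the sites of $Q$ within distance $2$ of $p$, together with the new cell of the underlying edge if $p$ is the port.
\end{enumerate}
For every $p$ other than the port, the block comes with a \textit{rule}: a map $S\times V^{[-2,2]^2}\to V$ which computes $f_p(q')$ as in (B3) and ignores sites outside $Q$.
\end{definition}

The single site with $\Sigma=W_1$, and with $\pi$ and $f_p$ the identity, is a block $B_0$ of radius $1$. The next result builds all the others. The point is that $V$ does not depend on the block.

\begin{proposition}\label{step}
There is a finite set $V$ with the following property. For every block $B$ of side $L$ there is a constant $C$ such that, for every sufficiently large power $N$ of $2$, there is a block $B'$ of side $L'=N(L+1)-1$ satisfying the following.
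\begin{enumerate}
\item $B'$ is an $N\times N$ array of copies of $B$, separated by rows and columns of width one, with alternate rows of copies reflected vertically. The copies keep their rules, and in each state of $B'$ each copy is in a state of $B$.
\item In each state of $B'$, each state of $B$ is taken by an unreflected copy.
\item $B'$ has at most $e^{CL'}$ states.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ have radius $\ell$ and fibers of size $F$, and use the plans of Section~\ref{readers} for this $\ell$. We call the separating rows and columns \textit{streets}. Number the rows of copies from the bottom and reflect the odd ones. The ports then face each other in pairs across every other horizontal street.

For each plan, choose $F$ copies, called its \textit{islands}. We take all islands in the second column and in rows $2,4,6,\dots$, which for large $N$ keeps them off the boundary. No two islands touch, and their ports face different streets. The remaining copies are called \textit{ambient}.

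\medskip
\noindent\textit{The states.}
The radius $\ell'$ will be specified below, and it tends to infinity with $N$. A \textit{framed window} $\theta$ is the $\ell'$-window of a tape together with the direction of its head and the residue of $h$ modulo $M$. For large $N$, every $\Phi$ is a function of $\theta$. A state of $B'$ consists of
\begin{itemize}
\item a framed window $\theta$;
\item a state of $B$ above the $\ell$-window of $\theta$, taken by all ambient copies;
\item for each plan, a bijection from its $F$ islands to $\pi^{-1}(\Phi(\theta))$, giving their states.
\end{itemize}
An edge of $W_{\ell'}$ updates the direction and the residue in the evident way. It induces an edge of $W_\ell$ by truncation, and one for each plan by Proposition~\ref{drive}(2). We let each copy follow the corresponding transition of $B$. This defines the required bijections between fibers, and the fibers have equal size. Conditions (1) and (B1) hold, and (2) follows from Proposition~\ref{drive}(1).

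We must define the values on the streets so that (B2) and (B3) hold. Each street site will hold a bounded number of \textit{registers}, which are functions of $\theta$ with values in a fixed finite set. Every street site is adjacent to a boundary source of an ambient copy, so it can read the $1$-window of $\theta$. We therefore regard this $1$-window and the letter $s$ as available to every register.

\medskip
\noindent\textit{The registers.}
The two positions $h+1-j$ and $h+j$ are said to have \textit{depth} $j$. Besides the \textit{output registers} $O_j$ of the plans, we use three kinds of registers of depth $j$.
\begin{itemize}
\item A \textit{tape register} holds the cells $1-j$ and $j$.
\item A \textit{clock register} holds the direction and the values of $\mathbf{1}_{M\Z}$ at depth $j$.
\item For a local function $e$, an \textit{$e$-register} holds the direction and the values at depth $j$ of $e$ on the sequence \eqref{yseq}.
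\end{itemize}
A move shifts the head by one and changes only the crossed cell. Hence the value after a move of a register of depth $j$ is determined by the registers of the same kind of depths $j\pm1$ before the move. This holds for tape registers when $j\ge2$, for $e$-registers when $j$ is at least the radius of $e$ plus $2$, and for clock registers always. For output registers with $j\ge2$ it is Proposition~\ref{drive}(4).

A \textit{wire} is a sequence of registers of one kind and of consecutive depths, with consecutive registers placed at equal or adjacent sites. Its interior registers can thus be updated locally, and only its ends need attention.

\medskip
\noindent\textit{The tree.}
Put a tape register of depth $\ell+1$ at each street site which lies between two ports. At least one of these ports is ambient, and by (B2) it provides depth $\ell$. Conversely, this register provides the new cell which the ambient ports require.

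Divide the array dyadically into groups of $2^i\times2^i$ copies. Run a wire horizontally from each of these registers to the center of its $2\times2$ group. From the center of each group, continue vertically to the central street of the next larger group, and then horizontally to its center, merging wires where they meet at centers. This is the H-tree of circuit layout. Use one register for each step. All routes to a given center have the same length, so the depths agree at merges. A street site lies on a central street of at most two groups, so it receives boundedly many registers. The tree ends at the center of $B'$ at a depth $\ell_1$, and $\ell_1\le3L'$ for large $N$.

\medskip
\noindent\textit{The circuit.}
By Lemma~\ref{circuit}, choose $e_1,\dots,e_m$ so that each island has its own index $i$ for which $e_i$ gives the track of its plan. This list does not depend on $N$. For large $N$, let $U$ be a multiple of $M$ with $10L'\le U\le11L'$; it exceeds the radius of every $e_i$ by at least $2$. We use the following wires.
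\begin{itemize}
\item The \textit{trunk} consists of tape registers of depths $\ell_1,\dots,(2m+2)U$, and starts at the end of the tree.
\item The \textit{ring} consists of clock registers of depths $1,\dots,(2m+2)U$, with its two ends adjacent. Since clock registers have period $M$ in the depth, it needs nothing else.
\item For $1\le i\le m$, \textit{wire $i$} consists of $e_i$-registers of depths $iU,\dots,(2m+2-i)U$.
\item Each island has an \textit{output wire} $O_1,\dots,O_{(m+1)U}$, starting at the street site next to its port.
\end{itemize}

The \textit{inputs} of wire $1$ are the trunk and the ring. For $i>1$, the inputs of wire $i$ are the one or two earlier wires from which $e_i$ is formed. We require each end of wire $i$ to share a site with the registers of the same depth on its inputs. The inputs extend well beyond that depth on both sides, and an $e_i$-register of depth $j$ is a function of the input registers of depths $j-1,j,j+1$. So both ends of wire $i$ can be updated from registers within distance $2$.

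Similarly, we require the far end of each output wire to share a site with the register of depth $(m+1)U$ on the wire $i$ assigned to its island. This provides the missing value $O_{(m+1)U+1}$. The near end $O_1$, and the new cell needed by the port of the island, are provided by Proposition~\ref{drive}(3). The required cells of $\Phi(\theta)$ are visible at the port and the boundary sources of the island, by (B1) and (B2). All data involved lie within distance $2$ of the site being updated.

\medskip
\noindent\textit{The layout.}
Cut the trunk, the wires $1,\dots,m$ and the output wires at their ends, and cut them and the ring at all depths divisible by $U$. Group together the cut points which were required to share a site. These groups are disjoint and have at most three members. Call them, and the remaining cut points, \textit{nodes}. We obtain a graph of degree at most $6$ which does not depend on $N$. Its edges are pieces of wire having between $7L'$ and $11L'$ steps.

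The nodes at the start of the trunk and of the output wires already have positions, on different horizontal streets. For large $N$, we can place the other nodes so that no two nodes lie on the same horizontal street, and give each piece a vertical street of its own. Route a piece horizontally from its first node to its vertical street, up to the top of $B'$, down to the bottom, up to the street of its second node, and horizontally to that node. This route has between $L'-1$ and $5L'$ steps. Spread the registers of the piece evenly along it. Each visit to a site then leaves boundedly many registers there. A horizontal street is used by at most six routes and a vertical street by at most one, so the total at each site is bounded by an absolute constant.

Finally, prolong the trunk along a shortest street path to the port of $B'$, with one register for each step, and let $\ell'$ be the depth at which it arrives. Then
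\[
(2m+2)U\le\ell'\le(2m+2)U+2L'.
\]
All registers are functions of the framed window. The last one gives (B2), and its update uses the new cell of the edge, as (B3) allows. Every other register, and the port of every copy, is updated from sites within distance $2$, so (B3) holds.

The value at a street site is its list of registers. The length of this list and the possible values of a register are bounded independently of $B$ and $N$, which defines $V$. Since $\ell'\le(22m+24)L'$ and the fibers of $B'$ have size independent of $N$, we obtain (3).
\end{proof}

\section{The subshift $X$}\label{subshift}

Fix $\varphi$ as in Theorem~\ref{main}; we may assume that $\varphi(n)\le\sqrt n$. Starting from $B_0$, let $B_{n+1}$ be obtained from $B_n$ by Proposition~\ref{step}, with $N\ge4$. Write $L_n$ for the side of $B_n$ and $\Sigma_n$ for its set of states. By Proposition~\ref{step}(3), we may take $N$ large enough at each stage that
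\begin{equation}\label{few}
\log|\Sigma_n|=o\big(L_n\varphi(L_n)\big).
\end{equation}

For $i\ge1$, let $\chi(i)=0$ if $i$ is odd, and otherwise let $\chi(i)$ be $1$ or $2$ according to the parity of the $2$-adic valuation of $i$. The \textit{picture} of a state $q$ of $B_n$ is the pattern which assigns to each site $p=(i,j)$ other than the port its \textit{color} $(\chi(i),\chi(j))$, its rule, and its value $f_p(q)$. All pictures use one finite alphabet $\A$. The translations and reflections which place copies of $B_n$ in $B_{n+1}$ preserve colors. So the picture of a state of $B_{n+1}$ contains the pictures, possibly reflected, of the states of its copies of $B_n$. The sources are the sites of color $(0,0)$.

Let $X\subset\A^{\Z^2}$ be the set of configurations all of whose finite patterns appear in pictures. It is a subshift, and it is nonempty by compactness.

\begin{theorem}\label{minimal}
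Every picture appears in $X$, and $X$ is minimal and free.
\end{theorem}

\begin{proof}
Consider the picture of a state of $B_n$. By Proposition~\ref{step}(2), it appears in the picture of every state of $B_{n+1}$. A copy of $B_{n+2}$, reflected or not, contains an unreflected copy of $B_{n+1}$. Every square of side $2(L_{n+2}+1)$ in a picture contains a whole copy of $B_{n+2}$. Thus the given picture appears in every square of this size in every point of $X$, which proves the first two assertions.

If a point of $X$ has a period $(u,v)\ne0$, then by minimality all points have this period. Suppose that $u\ne0$; the other case is the same. Since every picture appears in $X$, the sequence $\chi$ has period $|u|$. This is false, because $\chi(2|u|)\neq\chi(4|u|)$.
\end{proof}

For $s\in S$, let $T_s\colon\A^{\Z^2}\to\A^{\Z^2}$ leave all colors and rules unchanged, and replace each value by the result of applying the rule at that site to $s$ and the surrounding values. This map is continuous and commutes with the shifts.

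\begin{theorem}\label{nomeasure}
The maps $T_s$ define a faithful action of $G$ on $X$ by automorphisms, and this action preserves no Borel probability measure.
\end{theorem}

\begin{proof}
Let $x\in X$ and let $Y\subset\Z^2$ be a finite square. The pattern of $x$ on the $4$-neighborhood of $Y$ appears in the picture of some state $q$. Choose a transition $(q,s,q')$, for instance above the default edge. By (B3), the pattern of $T_sx$ on the $2$-neighborhood of $Y$ appears at the same place in the picture of $q'$. Since $(q',s,q)$ is also a transition, $T_s^2x$ agrees with $x$ on $Y$. Thus $T_s$ restricts to an involution of $X$, and $G$ acts by automorphisms. The same argument and (B1) show that if $x$ has a source at $p$, then the values of $x$ and $T_sx$ at $p$ are joined by an $s$-edge of $W_1$.

Let $s_1\cdots s_k$ be a nonempty reduced word. Choose an unmarked tape with all guides $*$, with $\lambda(1-i)=s_i$ for $1\le i\le k$, and with $\lambda(-k)\notin\{s_1,s_k\}$. Applying $s_1,\dots,s_k$ in this order pops $k$ times and changes $\lambda(0)$. Take $n$ large, a state of $B_n$ above the window of this tape, and a point $x\in X$ containing its picture. The corner $(1,1)$ of the picture is at distance more than $2k$ from the port, and the rules ignore sites outside the block. So by (B1) and (B3), $T_{s_k}\cdots T_{s_1}$ changes the value of $x$ at that corner. Hence the action is faithful.

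Suppose that $\mu$ is a $G$-invariant probability measure on $X$. Every point has a source, so there is $p\in\Z^2$ for which the $G$-invariant set
\[
Z=\{x\in X\mid x\text{ has a source at }p\}
\]
has positive measure. For $s\in S$, partition $Z$ into sets $P_s$, $P'_s$ and $H_s$, according to whether $s$ pops, pushes or turns the $1$-window at $p$. By Lemma~\ref{action}, $T_s$ exchanges $P_s$ and $P'_s$, so
\[
\mu(Z)=2\mu(P_s)+\mu(H_s).
\]
At most one letter pops a given window and at most one turns it. Summing over $s$, and writing $H=\bigcup_sH_s$, we get $3\mu(Z)\le2\mu(Z)+\mu(H)$. Thus $Z\setminus H$ is null.

If $x\in H$, then cell $1$ of its window at $p$ is a gate, so cell $0$ is unmarked. The letter $s=\lambda(0)$ pops this window and makes that unmarked cell the new cell $1$. Therefore $T_sx\in Z\setminus H$. It follows that $H\subset\bigcup_sT_s(Z\setminus H)$ is also null, contradicting $\mu(Z)>0$.
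\end{proof}

\begin{theorem}\label{cplx}
For all large $n$, $\log c_X(L_n)\le L_n\varphi(L_n)$. In particular, $X$ has zero entropy.
\end{theorem}

\begin{proof}
Every later block is an array of copies of $B_n$ separated by streets of width one. An $L_n\times L_n$ square in it meets at most four copies and at most $2L_n$ street sites. Its pattern is determined by its position relative to the array, the states and orientations of these copies, and the symbols on the street sites and on at most four ports. Hence
\[
c_X(L_n)\le(L_n+1)^2\,(2|\Sigma_n|)^4\,|\A|^{2L_n+4}.
\]
The first assertion follows from \eqref{few} and $\varphi\to\infty$, and the second from $\varphi(n)\le\sqrt n$.
\end{proof}

Theorems~\ref{minimal}, \ref{nomeasure} and~\ref{cplx} together prove Theorem~\ref{main}.

\end{document}
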